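\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Stein's magic factors for interacting birth-death processes\\ up to the phase transition}
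\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Stein's equation explicitly for the equilibrium of a reversible birth-death process with interaction, on $\N^d$ or on the point configurations of a general space. The solution is a Feynman-Kac formula along a random thinning, with the pair correlation function as potential. It comes from an intertwining relation between thinning and Stein operators. We deduce a criterion: in a family of models with bounded local interaction, closed under conditioning and under lowering of the activity, the Stein factors are bounded independently of the dimension or volume if and only if the susceptibility is. In total variation, the first and second factors then have the same order as for Poisson processes. Our bounds hold for the hard-core model up to the tree threshold, just above which the factors can be exponentially large, for ferromagnetic Ising models up to the critical temperature, and for repulsive gases at activities up to $e$ times the limit of the generator method as previously applied.

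\paragraph{Mathematics Subject Classification (MSC2020):} 60G55, 60J27, 60E15, 60K35, 82B20, 82B21.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be a space of sites with a reference measure $dv$. A configuration is a finite family $x$ of points of $E$, repetitions being allowed. In an interacting birth-death process, each point dies at rate one and a new point appears in $dv$ at rate $\alpha(v,x)\,dv$. The generator is
\[
Lf(x)=\int \alpha(v,x)\big(f(x+v)-f(x)\big)\,dv+\sum_{v\in x}\big(f(x-v)-f(x)\big).
\]
With $d$ sites the process lives on $\N^d$, and when $E$ is a Euclidean domain it is a spatial birth-death process. We consider the reversible case, in which the equilibrium $\pi$ is the Gibbs measure with conditional intensity $\alpha$. Stein's equation for $\pi$ is
\begin{equation}\label{eq:stein}
Sg(x):=\int\alpha(v,x)g(v,x)\,dv-\sum_{v\in x}g(v,x-v)=f(x)-\pi(f).
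\end{equation}
The Stein factors, or magic factors, are bounds on a solution $g$ and on its increments, uniform over a class of test functions $f$. They determine the quality of any approximation by $\pi$ obtained through Stein's method.

For a single site, Cloez and Delplancke \cite{CD} derived these factors for a wide class of distributions from intertwining relations, building on \cite{CJ,BX}. They follow the generator method of Barbour \cite{B88}. One takes $g=-\int_0^\infty\p e^{\tau L}f\,d\tau$, where $\p$ is the discrete gradient, and the integrand decays when a certain potential is positive. With several sites, the counterpart of this positivity is the Dobrushin-type condition
\begin{equation}\label{eq:eps}
\eps:=\sup_{x,v}\int|\alpha(w,x+v)-\alpha(w,x)|\,dw<1.
\end{equation}
For Gibbs point processes, Schuhmacher and Stucki \cite{SS} bound the first Stein factor independently of the volume when $\eps<1$. When $\eps>1$ their bound grows exponentially with the volume. For spin systems, the bounds of Reinert and Ross \cite{RR} and of Bresler and Nagaraj \cite{BN} also rest on a contractive coupling of the dynamics, and the comparison theorems of Rebeschini and van Handel \cite{RvH} on a contraction for block updates.

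Condition \eqref{eq:eps} is perturbative, and it fails well before any phase transition. This leaves open a basic question: which Gibbs measures have Stein factors that do not depend on the size of the system?

We answer this question by giving up the semigroup $e^{\tau L}$. With two sites or more, equation \eqref{eq:stein} has in general many solutions, and there is no need to pick the one which is a gradient. Let $x_s$ be obtained by keeping each point of $x$ with probability $s$. Our main result, Theorem \ref{thm:solution}, is that
\begin{equation}\label{eq:intro}
g_f(\cdot,x)=-\int_0^1\E\big[M_s\,\p P_sf(x_s)\big]\,ds
\end{equation}
solves \eqref{eq:stein}. Here $P_sf$ is the conditional expectation of $f$ under $\pi$ given the thinned configuration, and $M_s$ is an operator-valued Feynman-Kac weight whose potential is the pair correlation function. Three consequences follow.
\begin{itemize}
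\item The Wasserstein factor is controlled by the integrated pair correlation, that is, by the susceptibility (Theorem \ref{thm:W}). In the regime \eqref{eq:eps} the bound reduces to the classical $1/(1-\eps)$.
\item In total variation, both magic factors keep their Poisson order as long as the covariance operators are bounded (Theorem \ref{thm:TV}). For large rates $\lambda$ these orders are $\lambda^{-1/2}$ and $\lambda^{-1}\log\lambda$.
\item These conditions are also necessary, whichever solution of \eqref{eq:stein} is used (Theorem \ref{thm:criterion}).
\end{itemize}

As an illustration, let $\pi$ be the hard-core measure with activity $\lambda\le(1-\delta)\lambda_c(\Delta)$ on a graph of maximal degree $\Delta$, where $\lambda_c(\Delta)$ is the uniqueness threshold on the regular tree. Let $\mu$ be any Gibbs measure on the independent sets, with conditional intensity $\alpha'$. Then, with an absolute constant $C$,
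\[
W(\mu,\pi)\le \frac{C}{\delta^{C}}\,\E_\mu\sum_v|\alpha'-\alpha|(v,X),\qquad
\dtv(\mu,\pi)\le \frac{C}{\delta^{C}}\,\E_\mu\Big(\sum_v\frac{(\alpha'-\alpha)^2(v,X)}{\lambda}\Big)^{1/2}.
\]
Just above $\lambda_c(\Delta)$ there are graphs on which the Stein factors are exponentially large, for every choice of solutions.

Several ingredients come from other subjects. The thinning flow is the Poisson analogue of the F\"ollmer process \cite{KL,LRS}. It is also the localization behind the field dynamics \cite{CFYZ,CE}, and spectral gaps for continuum gases have recently been studied in \cite{KVZ,GJMPPS}. Integrating covariance bounds along such a flow is the principle of the multiscale Bakry-\'Emery criterion \cite{BB,BD} and of the Lipschitz estimates of \cite{MS}. The correlation estimates in our examples follow \cite{W,LLY,CLV,MP,DSS}. To our knowledge, the intertwining with the Stein operator, formula \eqref{eq:intro} and the resulting Stein factors are new.

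Section \ref{sec:main} states the intertwining relations and the formula for $g_f$. Section \ref{sec:stein} contains the bounds on Stein's factors and their converses, and Section \ref{sec:examples} treats repulsive gases, the hard-core model and the Ising model. The proofs occupy Sections \ref{sec:pmain} to \ref{sec:pex}.

\section{Main result}\label{sec:main}

Let $E$ be a standard Borel space with a $\sigma$-finite measure $dv$. All functions are assumed measurable. We write $0$ for the empty configuration, $|x|$ for the number of points of $x$, and $y\le x$ for inclusion. Sums over $v\in x$ count multiplicities. For $\theta\ge0$, define a measure $m_\theta$ on configurations by
\[
\int F\,dm_\theta=\sum_{n\ge0}\frac{\theta^n}{n!}\int F(v_1+\dots+v_n)\,dv_1\cdots dv_n .
\]
Fix a function $h\ge0$ with $h(0)=1$, such that $\Omega=\{h>0\}$ is stable under removal of points. For $x\in\Omega$ put $\alpha(v,x)=h(x+v)/h(x)$. As in \cite{SS}, we assume the stability condition
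\begin{equation}\label{eq:S}
R:=\sup_{x\in\Omega}\int\alpha(v,x)\,dv<\infty .
\end{equation}
The constant $R$ is usually of the order of the volume. It serves to justify computations, and it does not appear in the estimates of Section \ref{sec:stein}. The Gibbs measure $\pi$ is the probability proportional to $h\,dm_1$.

For a function $f$ on $\Omega$, set $\p_vf(x)=f(x+v)-f(x)$ if $x+v\in\Omega$, and $\p_vf(x)=0$ otherwise. A \emph{field} is a bounded function $G$ on $E\times\Omega$, and $G(x)$ denotes the function $G(\cdot,x)$ on $E$. In the same way $\p f(x)$ is the function $v\mapsto\p_vf(x)$.

Give the points of $x$ independent uniform marks in $[0,1]$, and let $x_t$ consist of the points with mark at most $t$. The thinning operator is $T_tf(x)=\E f(x_t)$. On fields it acts on the second variable.

For $t\in[0,1]$ we always write $\theta=1-t$. For $y\in\Omega$, define
\[
Z_t(y)=\int h(y+z)\,m_\theta(dz),\qquad \pi_{t,y}(dz)=\frac{h(y+z)\,m_\theta(dz)}{Z_t(y)} .
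\]
If $X$ has law $\pi$, then $\pi_{t,y}$ is the law of $X-X_t$ given $X_t=y$. It is the Gibbs measure with birth rates $\theta\alpha(v,y+z)$, that is, the original model with boundary condition $y$ and with the activity multiplied by $\theta$. Set
\[
P_tf(y)=\int f(y+z)\,\pi_{t,y}(dz),\qquad \alpha_t(v,y)=\frac{Z_t(y+v)}{Z_t(y)}=P_t[\alpha(v,\cdot)](y),
\]
with $Z_t=0$ and $\alpha_t=0$ outside $\Omega$. In particular $P_1f=f$, $P_0f(0)=\pi(f)$ and $\alpha_1=\alpha$. The role of the potential is played by the kernel
\[
K_t(y;v,w)=\p_v[\alpha_t(w,\cdot)](y),\qquad (K_t(y)\phi)(v)=\int K_t(y;v,w)\phi(w)\,dw,
\]
which acts on fields by $(K_tG)(y)=K_t(y)G(y)$. The intensity of $\pi_{t,y}$ is $\theta\alpha_t(\cdot,y)$. Hence $\theta K_t(y;v,w)$ is the change of intensity at $w$ caused by a point at $v$. It equals the truncated pair correlation of $\pi_{t,y}$ divided by the intensity at $v$.

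The operators $P_t$ are associated with the pure birth process on $\Omega$ which adds a point in $dv$ at rate $\alpha_t(v,\cdot)\,dv$ at time $t$. We call it the \emph{birth flow}. The first relation is the analogue for this flow of the intertwining of \cite{CJ}.

\begin{proposition}[Intertwining with the gradient]\label{prop:grad}
Let $\p f$ be bounded, $s\in[0,1]$ and $y+v\in\Omega$. Let $(Y_t+v)_{t\ge s}$ be the birth flow started from $y+v$ at time $s$. Then
\[
\p_vP_sf(y)=\E\Big[\p_vf(Y_1)+\int_s^1(K_t\,\p P_tf)(v,Y_t)\,dt\Big].
\]
\end{proposition}

The second relation runs in the opposite direction, along the thinning. For a field $G$ and $x\in\Omega$, put
\[
\cS_tG(x)=\E\int\alpha_t(v,x_t)G(v,x_t)\,dv-\sum_{v\in x}\E\, G\big(v,(x-v)_t\big).
\]
Up to a factor $t$, this is the Stein operator of the law of $X_t$, averaged over the thinnings of $x$. Note that $\cS_1=S$.

\begin{theorem}[Intertwining with the Stein operator]\label{thm:div}
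For every field $H$ and every $s\in(0,1]$, the following identity holds on $\Omega$:
\[
\cS_sH=S\,T_sH+\int_s^1\cS_t\,K_t\,T_{s/t}H\,dt .
\]
\end{theorem}

The same kernel $K_t$ governs both relations. This leads to our main result.

\begin{theorem}[Feynman-Kac solution of Stein's equation]\label{thm:solution}
Let $\p f$ be bounded. The equation
\begin{equation}\label{eq:volterra}
G_t=\int_0^tT_{s/t}\big(K_sG_s+\p P_sf\big)\,ds,\qquad 0\le t\le1,
\end{equation}
has a unique bounded solution, and $g_f=-G_1$ satisfies $Sg_f=f-\pi(f)$ at every point of $\Omega$. The field $g_f$ is given by \eqref{eq:intro}, where the random operators $M_s$ solve
\[
M_s=I+\int_s^1M_t\,K_t(x_t)\,dt .
\]
\end{theorem}

\begin{remark}[Relation with the generator method]\label{rq:gen}
If $\pi$ is a Poisson law, then $K_t=0$, and Mehler's formula reads $e^{\tau L}=T_sP_s$ with $s=e^{-\tau}$. Since $\p T_s=sT_s\p$, the field $g_f$ is then the usual semigroup solution. In general $g_f$ need not be a gradient, and we claim no bound on the semigroup solution. This is harmless for Stein identities based on conditional intensities or Palm measures, which hold for all fields. It does exclude comparisons in which the other measure is only known to be stationary for a non-reversible dynamics.
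\end{remark}

\section{Application to Stein's magic factors}\label{sec:stein}

\subsection{Distances and basic facts}

The total variation distance is $\dtv(\mu,\pi)=\sup_{0\le f\le1}|\mu(f)-\pi(f)|$. A \emph{weight} is a function $u$ on $E$ bounded away from $0$ and $\infty$. Let $\Lip(u)$ be the set of functions such that $|\p_vf|\le u(v)$ for all $v$, and let
\[
W_u(\mu,\pi)=\sup_{f\in\Lip(u)}|\mu(f)-\pi(f)|.
\]
For $u=1$ this is the Wasserstein distance $W$, in dual form, for the metric that counts the points by which two configurations differ.

Let $\mu$ be another Gibbs measure as in Section \ref{sec:main}, built from $h'$ with $\{h'>0\}\subset\Omega$, and let $\alpha'$ be its birth rates. By the Georgii-Nguyen-Zessin formula, recalled in \eqref{eq:palm}, the Stein operator of $\mu$ has zero mean under $\mu$. So every field $g$ solving \eqref{eq:stein} satisfies
\begin{equation}\label{eq:compare}
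\mu(f)-\pi(f)=\E_\mu\int(\alpha-\alpha')(v,X)\,g(v,X)\,dv .
\end{equation}
When $\mu$ is described instead by couplings with its Palm measures, the increments of $g$ enter as well.

\subsection{Bounds on Stein's magic factors}

\textbf{Approximation in Wasserstein distance.} Define
\[
b_u(t)=\sup_{y,v}\frac1{u(v)}\int|K_t(y;v,w)|\,u(w)\,dw,\qquad B_u(t)=\int_t^1b_u(s)\,ds,
\]
and omit the index when $u=1$. The Dobrushin constant is $\eps=b(1)$.

\begin{theorem}[First Stein factor from the pair correlation]\label{thm:W}
For every weight $u$, all $v\in E$ and all $x\in\Omega$,
\[
\sup_{f\in\Lip(u)}|g_f(v,x)|\le u(v)\int_0^1e^{2B_u(t)}\,dt,\qquad
\sup_{0\le f\le1}|g_f(v,x)|\le\int_0^1e^{B(t)}\,dt .
\]
\end{theorem}

\begin{remark}[The Dobrushin regime]
If $\eps<1$, then $e^{B(t)}\le1/(1-\eps\theta)$ by Lemma \ref{lem:small}. For $u=1$, the two bounds become $1/(1-\eps)$ and $\eps^{-1}\log\frac1{1-\eps}$. The first is the value found in \cite{CD} for the negative binomial law, where $\eps=p$. The second is the bound of \cite{SS} divided by $1+\eps$.
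\end{remark}

\textbf{Approximation in total variation distance.} The gain in the intensity which gives the magic factors their name is expressed, with many sites, through the Euclidean norms
\[
|\phi|_{t,y}^2=\int\alpha_t(v,y)\phi(v)^2\,dv,\qquad
\|\Phi\|_{t,y}^2=\iint\alpha_t(w,y)\,\alpha_t(v,y+w)\,\Phi(w,v)^2\,dv\,dw .
\]
For a field $G$, let $\p G(x)$ be the function $(w,v)\mapsto\p_w[G(v,\cdot)](x)$. Let $\sigma$ be a bounded function such that
\[
|K_t(y)\phi|_{t,y}\le\sigma(t)\,|\phi|_{t,y}\qquad\text{for all $t$, $y$ and bounded $\phi$,}
\]
and put $\Sigma=\int_0^1\sigma(t)\,dt$. One can always take $\sigma=b$, by Lemma \ref{lem:cov}. We also need the birth rates to be comparable.

\begin{assumption}[$\mathbf H$]
There are a constant $A\ge1$ and a function $\omega(v,y)$, non-increasing in $y\in\Omega$, such that $\omega/A\le\alpha_t\le\omega$ for all $t\in[0,1]$.
\end{assumption}

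This is a local condition. It allows hard constraints, and it holds in all the examples of Section \ref{sec:examples}.

\begin{theorem}[First and second magic factors for bounded functions]\label{thm:TV}
Assume $\mathbf H$, and let $\bar n$ be the mean number of points under $\pi$. For $0\le f\le1$ and all $x\in\Omega$,
\begin{align}
|g_f(x)|_{1,x}&\le\sqrt A\,e^{2\sqrt A\,\Sigma},\label{eq:first}\\
\|\p g_f(x)\|_{1,x}&\le A^{3/2}e^{4\sqrt A\,\Sigma}\big(1+4\sigma(1)+\log^+2\bar n\big).\label{eq:second}
\end{align}
\end{theorem}

\begin{remark}[The Poisson orders]
On $\N^d$, if $\alpha(i,\cdot)\ge\lambda_i$, the theorem gives
\[
|g_f(i,x)|\le\frac{C}{\sqrt{\lambda_i}},\qquad|\p_jg_f(i,x)|\le\frac{C(1+\log^+\bar n)}{\sqrt{\lambda_i\lambda_j}},
\]
where $C$ depends only on $A$, $\Sigma$ and $\sigma(1)$. These are the orders obtained in \cite{B88} for independent Poisson coordinates. In that case $g_f$ is the semigroup solution, for which the logarithm cannot be removed \cite{B05,Ro}.
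\end{remark}

Inserting the first-order bounds into \eqref{eq:compare} gives the following comparison. Nothing is assumed on the correlations of $\mu$, which may be in a regime of phase coexistence.

\begin{corollary}[Comparison of Gibbs measures]\label{cor:compare}
For $\mu$ as in \eqref{eq:compare},
\[
W_u(\mu,\pi)\le e^{2B_u(0)}\,\E_\mu\int u\,|\alpha'-\alpha|\,dv,\qquad
\dtv(\mu,\pi)\le e^{B(0)}\,\E_\mu\int|\alpha'-\alpha|\,dv .
\]
Under $\mathbf H$, with the convention $0/0=0$, one also has
\[
\dtv(\mu,\pi)\le\sqrt A\,e^{2\sqrt A\,\Sigma}\;\E_\mu\Big(\int\frac{(\alpha'-\alpha)^2}{\alpha}\,dv\Big)^{1/2}.
\]
\end{corollary}

\subsection{A necessary and sufficient condition}

Write $\ell_\phi(x)=\sum_{v\in x}\phi(v)$. Consider a Gibbs measure $\mu$ with intensity $\rho$, and let $\rho^v$ be the intensity of its reduced Palm measure at $v$. Its two susceptibilities are
\[
\chi_1(\mu)=\sup_{v:\,\rho(v)>0}\int|\rho^v-\rho|\,dw,\qquad
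\chi_2(\mu)=1\vee\sup\Big\{\Var_\mu\ell_\phi:\ \phi\text{ bounded},\ \int\rho\,\phi^2\,dv\le1\Big\}.
\]
Its optimal Stein factors are defined as follows.
\begin{itemize}
\item $\M_1(\mu)$ is the infimum of the $M$ such that, for each $f\in\Lip(1)$, some field $g$ with $|g|\le M$ solves Stein's equation for $\mu$.
\item $\M_2(\mu)$ is the same infimum for $0\le f\le1$, with the constraint $\sup_x\int\alpha(v,x)g(v,x)^2dv\le M^2$, where $\alpha$ denotes the birth rates of $\mu$.
\end{itemize}
A star denotes the supremum over $\mu=\pi_{t,y}$, for $0\le t<1$ and $y\in\Omega$.

\begin{theorem}[Stein factors and susceptibility]\label{thm:criterion}
We have
\[
\chi_1^*\le\eps\,\M_1^*,\qquad \M_1^*\le4\,(1\vee2\eps)^{2\chi_1^*}.
\]
Under $\mathbf H$, we also have
\[
\chi_2^*\le2\vee36A(\M_2^*)^2,\qquad \M_2^*\le\sqrt A\,\big(2(1\vee2\eps)^{\chi_2^*}\big)^{2\sqrt A}.
\]
Moreover $B(0)\le\log2+\chi_1^*\log^+2\eps$, and $\sigma$ can be chosen with $\sigma(1)\le\eps$ and $\Sigma\le\log2+\chi_2^*\log^+2\eps$.
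\end{theorem}

So $\eps$ needs only to be bounded, rather than smaller than one. Consider a family of models closed under the operations $\pi\mapsto\pi_{t,y}$, on which $\eps$ is bounded. The Wasserstein factor is bounded on the family exactly when $\chi_1$ is. If $A$ is bounded too, the first magic factor is bounded exactly when $\chi_2$ is, and the second one is then $O(1+\log^+\bar n)$.

\begin{remark}[Spectral gap and isoperimetry]
Since $\chi_2$ is at most the larger of $1$ and the inverse spectral gap of $L$, a spectral gap uniform over the measures $\pi_{t,y}$ yields both magic factors, under $\mathbf H$ and for bounded $\eps$. In the other direction, \eqref{eq:first} implies the Talagrand-type inequality \eqref{eq:iso} below. See \cite{CCZ} for inequalities of that kind under a Dobrushin condition.
\end{remark}

\section{Examples}\label{sec:examples}

In this section $C$ denotes an absolute constant, which we have not tried to optimize.

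\subsection{Repulsive gases}

Let $E$ have finite measure and let $\varphi:E^2\to[0,1]$ be symmetric. Take $h(x)=\lambda^{|x|}\prod\varphi(v,w)$, the product running over the unordered pairs of points of $x$. Hard spheres and Strauss processes are of this form. Put
\[
c_u=\lambda\sup_v\int\big(1-\varphi(v,w)\big)\Big(1\vee\frac{u(w)}{u(v)}\Big)^2dw .
\]
Then $c_1=\eps$, so the volume-free bounds of \cite{SS} require $c_1<1$.

\begin{proposition}[Stein factors for repulsive gases]\label{prop:gas}
If $c_u\le(1-\delta)e$ with $\delta\in(0,1)$, then $B_u(0)\le2e\log(1/\delta)$ and $\mathbf H$ holds with $A=e^e$. Hence $|g_f(v,x)|\le\delta^{-4e}u(v)$ for $f\in\Lip(u)$, and the factors \eqref{eq:first} and \eqref{eq:second} are at most $C\delta^{-C}$ and $C\delta^{-C}(1+\log^+\bar n)$.
\end{proposition}

The value $e$ is the threshold of Michelen and Perkins \cite{MP} for general repulsive potentials. We do not claim that a transition occurs there.

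The weights give local estimates. Let $E\subset\R^d$ be bounded. Let $\pi$ and $\mu$ have the same activity and translation invariant interactions $\varphi$ and $\varphi'$, with $\varphi'=0$ wherever $\varphi=0$. Assume that $\varphi$ has range $r$ and that $\lambda\|1-\varphi\|_{L^1}<e$. Choose $\kappa>0$ and $\delta>0$ such that $e^{2\kappa r}\lambda\|1-\varphi\|_{L^1}\le(1-\delta)e$.

For $\Lambda\subset E$, take $u=e^{-\kappa\,\mathrm{dist}(\cdot,\Lambda)}$, so that $c_u\le(1-\delta)e$. Every $[0,1]$-valued function of the points in $\Lambda$ belongs to $\Lip(u)$. Also $|\alpha'-\alpha|(v,x)\le\lambda\sum_{w\in x}|\varphi'-\varphi|(v,w)$, and $\mu$ has intensity at most $\lambda$. Corollary \ref{cor:compare} therefore gives
\[
\dtv(\mu|_\Lambda,\pi|_\Lambda)\le\delta^{-4e}\lambda^2\,\|\varphi'-\varphi\|_{L^1}\int_{\R^d}e^{-\kappa\,\mathrm{dist}(v,\Lambda)}\,dv,
\]
however large $E$ is.

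\subsection{The hard-core model}

Let $E$ be the vertex set, with counting measure, of a graph with $n$ vertices and maximal degree at most $\Delta$, where $\Delta\ge3$. Let $h(x)=\lambda^{|x|}$ if $x$ is an independent set, and $h(x)=0$ otherwise. The tree threshold is $\lambda_c=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. It is asymptotic to $e/\Delta$, whereas \eqref{eq:eps} reads $\lambda<1/(\Delta+1)$ on a regular graph.

\begin{proposition}[The transition of the Stein factors]\label{prop:hc}\
\begin{enumerate}
\item If $\lambda\le(1-\delta)\lambda_c$, then $|g_f|\le C\delta^{-C}$ for $f\in\Lip(1)$, and the factors \eqref{eq:first} and \eqref{eq:second} are at most $C\delta^{-C}$ and $C\delta^{-C}(1+\log^+\bar n)$.
\item If $\lambda=\lambda_c$, the three factors are at most $Cn^C$.
\item There is $\eta=\eta(\Delta)>0$ such that, for $\lambda_c<\lambda<\lambda_c+\eta$, there are arbitrarily large $\Delta$-regular graphs on which $\M_1(\pi)$ and $\M_2(\pi)$ are at least $e^{cn}$, with $c=c(\Delta,\lambda)>0$.
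\end{enumerate}
\end{proposition}

Since $\chi_1^*\le n$ here, the last point also shows that the exponential dependence on $\chi_1^*$ in Theorem \ref{thm:criterion} cannot be avoided.

\subsection{The ferromagnetic Ising model}

Let $E$ be finite. Identify a spin configuration $s\in\{-1,1\}^E$ with its set of plus spins, and let
\[
\pi(s)\propto\exp\Big(\sum_{\{v,w\}}J_{vw}s_vs_w+\sum_vH_vs_v\Big),\qquad J_{vw}\ge0 .
\]
Put $\kappa=\max_v(|H_v|+\sum_wJ_{vw})$. Let $\mathcal X=\max_v\sum_w\langle s_vs_w\rangle_0$ be the susceptibility of the same model with $H=0$.

\begin{proposition}[Stein factors for the Ising model]\label{prop:ising}
We have $\chi_1^*\le\mathcal X$ and $\eps\le(1+4\kappa)e^{2\kappa}$, and $\mathbf H$ holds with $A=2e^{6\kappa}$. Hence the Wasserstein factor and \eqref{eq:first} are bounded in terms of $\kappa$ and $\mathcal X$ only, and so is \eqref{eq:second} divided by $1+\log^+\bar n$.
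\end{proposition}

No bound on the degrees is needed. For the nearest-neighbour model on $\mathbb Z^d$, $\mathcal X$ is bounded uniformly in the domain at every temperature above the critical one \cite{ABF}. The proposition thus covers the whole high-temperature phase, with any boundary condition and any bounded field.

\section{Proofs of Section \ref{sec:main}}\label{sec:pmain}

\subsection{Preliminaries}

By \eqref{eq:S}, the configurations with $|z|=n$ contribute at most $h(y)R^n/n!$ to $Z_t(y)$. Hence $h\le Z_t\le e^Rh$ and $\alpha_t\le e^R\alpha$, and the moments of $|z|$ under $\pi_{t,y}$ are bounded uniformly in $(t,y)$. We also have $\int\alpha_t(v,y)\,dv\le R$ and $\int|K_t(y;v,w)|\,dw\le2R$. Call $f$ \emph{tame} if it grows at most polynomially in $|x|$. Then $P_tf$ is tame uniformly in $t$, and the series defining it can be differentiated in $t$.

Write $\E_{t,y}$ for the expectation over $z\sim\pi_{t,y}$. The definition of $m_\theta$ gives the Georgii-Nguyen-Zessin formula
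\begin{equation}\label{eq:palm}
\E_{t,y}\sum_{v\in z}\Theta(v,z-v)=\theta\int\E_{t,y}\big[\alpha(v,y+z)\Theta(v,z)\big]dv=\theta\int\alpha_t(v,y)\,\E_{t,y+v}\Theta(v,z)\,dv .
\end{equation}
In particular $\E_{t,y}|z|\le R$. So if $|\p f|\le1$, then $|P_tf-f|\le R$ and $|\p P_tf|\le1+2R$.

For tame $f$, the function $N_t(y)=\int(fh)(y+z)\,m_\theta(dz)$ has derivative $-\int N_t(y+v)\,dv$ in $t$. The same holds for $Z_t$. Differentiating $P_tf=N_t/Z_t$ gives the backward equation
\begin{equation}\label{eq:backward}
\frac d{dt}P_tf(y)=-\int\alpha_t(v,y)\,\p_vP_tf(y)\,dv .
\end{equation}
The birth flow has total jump rate at most $R$, so Dynkin's formula applies to tame functions. By \eqref{eq:backward}, the flow started from $y$ at time $t$ has at time $1$ the law of $y+z$, with $z\sim\pi_{t,y}$.

Finally, for bounded $\phi$ on $E$, let $\psi_\phi(x)=\int\alpha(w,x)\phi(w)\,dw$. This is a bounded function, and
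\begin{equation}\label{eq:psi}
P_t\psi_\phi(y)=\int\alpha_t(w,y)\phi(w)\,dw,\qquad\p P_t\psi_\phi(y)=K_t(y)\phi .
\end{equation}

\subsection{Proofs of the intertwining relations}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
Let $\Phi_t(y)=\p_vP_tf(y)$ for $y+v\in\Omega$. Subtract \eqref{eq:backward} at $y$ from \eqref{eq:backward} at $y+v$. This gives
\[
-\frac d{dt}\Phi_t(y)=\int\alpha_t(w,y+v)\big(\p_wP_tf(y+v)-\p_wP_tf(y)\big)\,dw+(K_t\,\p P_tf)(v,y).
\]
If $\alpha_t(w,y+v)>0$, then $y+v+w\in\Omega$, and the difference under the integral equals $\Phi_t(y+w)-\Phi_t(y)$. The integral is therefore the generator of $(Y_t)$ applied to $\Phi_t$. Dynkin's formula concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Fix $x\in\Omega$ and write $x^v=x-v$. For $s\le t$, each point of $x$ independently lies in $x_s$ with probability $s$, in $x_t-x_s$ with probability $t-s$, and outside $x_t$ with probability $1-t$. Let $\Psi_t(y',y)$ be continuously differentiable in $t$. Differentiating these probabilities one point at a time, we get
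\begin{equation}\label{eq:russo}
\frac d{dt}\E\Psi_t(x_s,x_t)=\E\dot\Psi_t(x_s,x_t)+\sum_{v\in x}\E\big[\Psi_t(x^v_s,x^v_t+v)-\Psi_t(x^v_s,x^v_t)\big].
\end{equation}
Take $\Psi_t(y',y)=\int\alpha_t(w,y)H(w,y')\,dw$. Given $x_t$, the configuration $x_s$ is an $(s/t)$-thinning of $x_t$. Hence
\[
\cS_tT_{s/t}H(x)=\E\Psi_t(x_s,x_t)-\sum_{v\in x}\E H(v,x^v_s),
\]
and the last sum does not depend on $t$. By \eqref{eq:backward} and \eqref{eq:psi} with $\phi=H(y')$,
\begin{gather*}
\dot\Psi_t(y',y)=-\int\alpha_t(v,y)\big(K_t(y)H(y')\big)(v)\,dv,\\
\Psi_t(y',y+v)-\Psi_t(y',y)=\big(K_t(y)H(y')\big)(v)\qquad\text{if }y+v\in\Omega .
\end{gather*}
Insert these expressions in \eqref{eq:russo}, and condition on $x_t$ in the first term and on $x^v_t$ in the others. This replaces $H(y')$ by $T_{s/t}H(y)$, so
\[
\frac d{dt}\,\cS_tT_{s/t}H=-\cS_tK_tT_{s/t}H .
\]
It remains to integrate from $s$ to $1$.
\end{proof}

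\subsection{Proof of Theorem \ref{thm:solution}}

In the supremum norm, $T_{s/t}$ is a contraction and $K_s$ has norm at most $2R$. The fields $\p P_sf$ are uniformly bounded. So \eqref{eq:volterra} has a unique bounded solution, given by Picard iteration. By the Markov property of successive thinnings, the iteration reads
\[
G_1(x)=\sum_{n\ge0}\int_{0<s<t_1<\dots<t_n<1}\E\big[K_{t_n}(x_{t_n})\cdots K_{t_1}(x_{t_1})\,\p P_sf(x_s)\big]\,ds\,dt_1\cdots dt_n .
\]
Summing over $n$ gives \eqref{eq:intro}.

Apply Theorem \ref{thm:div} to $H_s=K_sG_s+\p P_sf$ and integrate over $s$. By Fubini's theorem and \eqref{eq:volterra},
\[
\int_0^1\cS_sH_s\,ds=SG_1+\int_0^1\cS_tK_tG_t\,dt .
\]
The terms containing $K$ cancel, and we are left with $SG_1=\int_0^1\cS_t\,\p P_tf\,dt$.

Now use \eqref{eq:russo} with $\Psi_t(y',y)=P_tf(y)$. Together with \eqref{eq:backward}, it gives $\frac d{dt}T_tP_tf=-\cS_t\,\p P_tf$. Since $T_1P_1f=f$ and $T_0P_0f=\pi(f)$, we conclude that $SG_1=\pi(f)-f$. \qed

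\section{Proofs of Section \ref{sec:stein}}\label{sec:pstein}

The suprema to which we apply Gronwall's lemma are bounded functions of $t$, by Section \ref{sec:pmain}. They are also lower semicontinuous, as is $b_u$, by Fatou's lemma and the continuity in $t$ of $\alpha_t$, $P_tf$ and $G_t$.

\subsection{Approximation in Wasserstein distance}

\begin{proof}[Proof of Theorem \ref{thm:W}]
Let $f\in\Lip(u)$ and $N(t)=\sup_{v,y}|\p_vP_tf(y)|/u(v)$. Proposition \ref{prop:grad} gives $N(s)\le1+\int_s^1b_uN\,dt$. Hence
\begin{equation}\label{eq:lip}
|\p_vP_tf|\le e^{B_u(t)}u(v).
\end{equation}
Let $N'(t)=\sup_{v,x}|G_t(v,x)|/u(v)$. By \eqref{eq:volterra}, $N'(t)\le\int_0^t(b_uN'+N)\,ds$. So $N'(1)\le\int_0^1e^{B_u(s)}N(s)\,ds$, and the first bound follows from \eqref{eq:lip}. If $0\le f\le1$, take $u=1$ and use $N\le1$ instead.
\end{proof}

\begin{lemma}[Low activity]\label{lem:small}
If $\eps\theta<1$, then $e^{B(t)}\le1/(1-\eps\theta)$ and $b(t)\le\eps/(1-\eps\theta)$. Consequently, for every $\chi\ge0$,
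\[
\int_0^1\min\big(b(t),\chi/\theta\big)\,dt\le\log2+\chi\log^+2\eps .
\]
\end{lemma}

\begin{proof}
If $|\phi|\le1$, then $|\p\psi_\phi|\le\eps$. By \eqref{eq:psi} and \eqref{eq:lip}, it follows that $b(t)\le\eps e^{B(t)}$. Thus $\frac d{dt}e^{-B}=be^{-B}\le\eps$ almost everywhere. As $B(1)=0$, we get $e^{-B(t)}\ge1-\eps\theta$, which proves the first two bounds. For the last one, split the integral at $\theta=1\wedge\frac1{2\eps}$.
\end{proof}

\subsection{Approximation in total variation distance}

Let $\langle\cdot,\cdot\rangle_{t,y}$ be the scalar product associated with $|\cdot|_{t,y}$. Write $\sd_{t,y}(f)$ for the standard deviation of $f(y+z)$ under $\pi_{t,y}$. Throughout this subsection $\Pi=e^\Sigma$, and $t<1$ wherever we divide by $\theta$.

\begin{lemma}[Covariance identities]\label{lem:cov}
The operator $K_t(y)$ is symmetric for $\langle\cdot,\cdot\rangle_{t,y}$, with norm at most $b(t)$. For tame $f$ and bounded $\phi$,
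\begin{align}
\Cov_{t,y}\big(f(y+\cdot),\ell_\phi\big)&=\theta\,\langle\phi,\p P_tf(y)\rangle_{t,y},\label{eq:cov}\\
\Var_{t,y}\ell_\phi&=\theta|\phi|^2_{t,y}+\theta^2\langle\phi,K_t(y)\phi\rangle_{t,y}.\label{eq:var}
\end{align}
\end{lemma}

\begin{proof}
The expression
\[
\alpha_t(v,y)K_t(y;v,w)=\frac{Z_t(y+v+w)}{Z_t(y)}-\alpha_t(v,y)\alpha_t(w,y)
\]
is symmetric in $(v,w)$. The norm bound then follows from Schur's test. Formula \eqref{eq:cov} is \eqref{eq:palm} with $\Theta(v,z)=\phi(v)\big(f(y+z+v)-P_tf(y)\big)$. For \eqref{eq:var}, take $f=\ell_\phi$ and note that $P_t\ell_\phi=\ell_\phi+\theta P_t\psi_\phi$.
\end{proof}

The next lemma is the variance conservation argument of \cite{CE}, written in our setting.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
For tame $Q$,
\[
\Var_{t,y}Q\le\Pi\,\theta\;\E_{t,y}\int\alpha(v,y+z)\big(Q(z+v)-Q(z)\big)^2dv .
\]
\end{lemma}

\begin{proof}
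Choose a tame $f$ with $f(y+z)=Q(z)$, and run the birth flow $(Y_s)_{s\ge t}$ from $y$. Put
\[
V(s)=\E\big[\sd_{s,Y_s}(f)^2\big],\qquad\gamma(s)=\E\,|\p P_sf(Y_s)|_{s,Y_s}^2 .
\]
We have $\sd_{s,\cdot}(f)^2=P_s(f^2)-(P_sf)^2$. So \eqref{eq:backward} and Dynkin's formula give $V(s)=\int_s^1\gamma$. By dominated convergence $\gamma$ is continuous at $1$, hence $V(s)/(1-s)\to\gamma(1)$ as $s\to1$.

Apply \eqref{eq:cov} with $\phi=\p P_sf(Y_s)$, then the Cauchy-Schwarz inequality and \eqref{eq:var}. This gives $\gamma(s)\le\big(\frac1{1-s}+\sigma(s)\big)V(s)$. Therefore, almost everywhere,
\[
\frac d{ds}\,\frac{V(s)}{1-s}\ge-\sigma(s)\,\frac{V(s)}{1-s}.
\]
Integrating from $t$ to $1$, we find $V(t)\le\Pi\theta\gamma(1)$, which is the claim.
\end{proof}

\begin{lemma}[Smoothing]\label{lem:smooth}
For bounded $f$ and $\phi$,
\begin{gather*}
|\p P_tf(y)|_{t,y}\le\sqrt{\Pi/\theta}\;\sd_{t,y}(f),\qquad
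\|\p\p P_tf(y)\|_{t,y}\le\frac{2\Pi}{\theta}\,\sd_{t,y}(f),\\
\|\p\p P_t\psi_\phi(y)\|_{t,y}\le\frac{2\Pi^{3/2}\sigma(1)}{\sqrt\theta}\,|\phi|_{t,y}.
\end{gather*}
\end{lemma}

\begin{proof}
Lemma \ref{lem:poincare} gives $\Var_{t,y}\ell_\phi\le\Pi\theta|\phi|_{t,y}^2$. With \eqref{eq:cov}, this proves the first bound.

For the second, let $F=P_tf$. Put
\[
\Phi(w,v)=F(y+w+v)-F(y+w)-F(y+v)+F(y)
\]
if $y+w+v\in\Omega$, and $\Phi(w,v)=0$ otherwise. This function is bounded and symmetric. Let $\bar\Phi(w)=\theta\int\alpha_t(v,y+w)\Phi(w,v)\,dv$, which is the mean of $\ell_{\Phi(w,\cdot)}$ under $\pi_{t,y+w}$. Define
\[
Q(z)=\sum_{w\in z}\sum_{v\in z-w}\Phi(w,v)-2\sum_{w\in z}\bar\Phi(w).
\]
Apply \eqref{eq:palm} twice to the first sum and once to the second. We find that $\Cov_{t,y}(f(y+\cdot),Q)$ equals
\[
\theta^2\iint\alpha_t(w,y)\alpha_t(v,y+w)\,\Phi(w,v)\big[F(y+w+v)-2F(y+w)+F(y)\big]\,dv\,dw .
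\]
The weight $\alpha_t(w,y)\alpha_t(v,y+w)$ is symmetric in $(v,w)$, so the bracket can be replaced by $\Phi(w,v)$. The covariance is thus $\theta^2\|\Phi\|_{t,y}^2$.

On the other hand, $Q(z+w)-Q(z)=2\big(\ell_{\Phi(w,\cdot)}(z)-\bar\Phi(w)\big)$. By Lemma \ref{lem:poincare}, the second equality in \eqref{eq:palm}, and the variance bound for linear functions under $\pi_{t,y+w}$,
\[
\Var_{t,y}Q\le4\Pi\theta\int\alpha_t(w,y)\,\Var_{t,y+w}\ell_{\Phi(w,\cdot)}\,dw\le4\Pi^2\theta^2\|\Phi\|^2_{t,y}.
\]
The second bound now follows from the Cauchy-Schwarz inequality.

Finally, $\p\psi_\phi(x)=K_1(x)\phi$ by \eqref{eq:psi}. Lemma \ref{lem:poincare} then gives
\[
\sd_{t,y}(\psi_\phi)^2\le\Pi\theta\,\sigma(1)^2\,\E_{t,y}|\phi|^2_{1,y+z}=\Pi\theta\,\sigma(1)^2|\phi|^2_{t,y}.
\]
The third bound is the second one applied to $\psi_\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:TV}]
Let $|\cdot|_y$ and $\|\cdot\|_y$ be defined like $|\cdot|_{t,y}$ and $\|\cdot\|_{t,y}$, with $\omega$ in place of $\alpha_t$ and with $\omega(\cdot,y)=0$ for $y\notin\Omega$. By $\mathbf H$, these norms are non-increasing in $y$, and
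\[
|\cdot|_{t,y}\le|\cdot|_y\le\sqrt A\,|\cdot|_{t,y},\qquad\|\cdot\|_{t,y}\le\|\cdot\|_y\le A\,\|\cdot\|_{t,y}.
\]
In particular $|K_t(y)\phi|_y\le\sqrt A\,\sigma(t)|\phi|_y$. Since $0\le f\le1$, we have $\sd_{t,y}(f)\le1/2$. As before, let $H_s=K_sG_s+\p P_sf$.

\emph{First factor.} Put $N_1(t)=\sup_x|G_t(x)|_x$. A thinning of $x$ is contained in $x$. So Minkowski's inequality and the monotonicity of the norms give $|T_{s/t}H_s(x)|_x\le\sup_y|H_s(y)|_y$. By \eqref{eq:volterra} and Lemma \ref{lem:smooth},
\[
N_1(t)\le\int_0^t\Big(\sqrt A\,\sigma(s)N_1(s)+\frac{\sqrt{A\Pi}}{2\sqrt{1-s}}\Big)ds .
\]
Hence $N_1(t)\le m:=\sqrt{A\Pi}\,e^{\sqrt A\,\Sigma}$ for all $t$, and \eqref{eq:first} follows.

\emph{Second factor.} If $x+w\in\Omega$, conditioning on whether the point $w$ is kept gives $\p_wT_p=p\,T_p\,\p_w$ at $x$. So \eqref{eq:volterra} implies
\[
\p_wG_t(v,x)=\int_0^t\frac st\,\E\,\p_wH_s(v,x_{s/t})\,ds .
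\]
With $N_2(t)=\sup_x\|\p G_t(x)\|_x$, we obtain as above $N_2(t)\le\int_0^t\sup_y\|\p H_s(y)\|_y\,ds$.

Fix $s$ and $y$, and freeze $\phi=G_s(y)$. For $y+w+v\in\Omega$, formula \eqref{eq:psi} gives the second order relation
\[
\p_wH_s(v,y)=\big(K_s(y+w)\,[G_s(y+w)-G_s(y)]\big)(v)+\p_w\p_vP_s\psi_\phi(y)+\p_w\p_vP_sf(y).
\]
We bound the three terms in the norm $\|\cdot\|_y$.
\begin{itemize}
\item For each $w$, the operator $K_s(y+w)$ has norm at most $\sqrt A\,\sigma(s)$ for $|\cdot|_{y+w}$. Integrating in $w$, the first term is at most $\sqrt A\,\sigma(s)N_2(s)$.
\item By Lemma \ref{lem:smooth} and $|\phi|_{s,y}\le m$, the second term is at most $2A\Pi^{3/2}\sigma(1)\,m/\sqrt{1-s}$.
\item By the same lemma, the third term is at most $A\Pi/(1-s)$. It is also at most
\[
2\int\omega(v,0)\,dv\le2A\int\alpha_0(v,0)\,dv=2A\bar n,
\]
because second differences of $P_sf$ are bounded by $2$.
\end{itemize}
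Gronwall's lemma yields
\[
N_2(1)\le e^{\sqrt A\,\Sigma}\Big(4A\Pi^{3/2}\sigma(1)\,m+A\Pi\,(1+\log^+2\bar n)\Big).
\]
This implies \eqref{eq:second}, since $\Pi\le e^{\sqrt A\,\Sigma}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Each $\pi_{t,y}$ is itself a Gibbs measure of the kind considered in Section \ref{sec:main}. Its Dobrushin constant is at most $\eps$, and its own conditioned measures belong to the family of $\pi$. If $\pi$ satisfies $\mathbf H$, then so does $\pi_{t,y}$, with the same $A$ and the function $\theta\omega(v,y+\cdot)$. It is therefore enough to prove each inequality with the starred quantity on the left replaced by its value at $\pi$.

\emph{Upper bounds.} For $t<1$ we have $\sup_y\chi_1(\pi_{t,y})=\theta b(t)$, so $b(t)\le\chi_1^*/\theta$. Lemma \ref{lem:small} gives the stated bound on $B(0)$, and Theorem \ref{thm:W} gives the bound on $\M_1$.

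By \eqref{eq:var}, the spectrum of $\theta K_t(y)$ lies in $[-1,\chi_2^*-1]$. So we may take $\sigma(t)=\min(b(t),\chi_2^*/\theta)$. Lemma \ref{lem:small} bounds $\Sigma$, and \eqref{eq:first} bounds $\M_2$.

\emph{Bound on $\chi_1$.} Let $\rho=\alpha_0(\cdot,0)$ be the intensity of $\pi$, and fix $v$ with $\rho(v)>0$. The reduced Palm measure $\pi_{0,v}$ has birth rates $\alpha(w,x+v)$. Apply \eqref{eq:compare} with $\mu=\pi_{0,v}$, with $f=\ell_\phi$ for $|\phi|\le1$, and with any solution such that $|g|\le M$. We get $\int\phi\,(\rho^v-\rho)\,dw\le\eps M$. Hence $\chi_1(\pi)\le\eps\,\M_1(\pi)$.

\emph{Bound on $\chi_2$.} Let $M>\M_2(\pi)$. For tame $F$ and any field $g$, formula \eqref{eq:palm} gives
\begin{equation}\label{eq:ibp}
\pi(F\,Sg)=-\E_\pi\int\alpha(v,X)\,g(v,X)\,\p_vF(X)\,dv .
\end{equation}
Take for $g$ a solution associated with $f=\1_{\{F>\pi(F)\}}$ and such that $|g(x)|_{1,x}\le M$ for all $x$. The left side of \eqref{eq:ibp} is then $\frac12\E_\pi|F-\pi(F)|$, so
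\begin{equation}\label{eq:iso}
\E_\pi|F-\pi(F)|\le2M\,\E_\pi|\p F(X)|_{1,X}.
\end{equation}

Let $\phi$ be bounded, let $a$ be a median of $\ell_\phi$, and put $q^2=\E_\pi(\ell_\phi-a)^2$. The function $F=(\ell_\phi-a)|\ell_\phi-a|$ has median $0$, so $q^2=\E_\pi|F|\le\E_\pi|F-\pi(F)|$. Moreover $|\p_vF|\le(2|\ell_\phi-a|+\|\phi\|_\infty)|\phi(v)|$. Write $|\cdot|$ for the norm of $L^2(\rho)$, so that $\E_\pi|\phi|_{1,X}^2=|\phi|^2$. By \eqref{eq:iso} and the Cauchy-Schwarz inequality, $q^2\le2M(2q+\|\phi\|_\infty)|\phi|$. Since $q\ge\sd(\ell_\phi)$, we deduce that
\begin{equation}\label{eq:sd}
\sd(\ell_\phi)\le2M\Big(2+\frac{\|\phi\|_\infty}{\sd(\ell_\phi)}\Big)|\phi|
\end{equation}
whenever $\sd(\ell_\phi)>0$.

Suppose now that $\chi=\chi_2(\pi)>2$, and let $K=K_0(0)$. By \eqref{eq:var}, the top of the spectrum of $K$ is $k=\chi-1>1$. Choose bounded functions $\phi_j$ with $|\phi_j|=1$ and $|K\phi_j-k\phi_j|\to0$, and put $\tilde\phi_j=K\phi_j$. Then $|\tilde\phi_j|\to k$, and $\sd(\ell_{\tilde\phi_j})\to k\sqrt\chi$ by \eqref{eq:var}.

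For $\rho(v)>0$, the measure $\pi_{0,v}$ has density $\alpha(v,\cdot)/\rho(v)$ with respect to $\pi$, and this density is at most $A$ by $\mathbf H$. Therefore
\[
|\tilde\phi_j(v)|=\big|\pi_{0,v}(\ell_{\phi_j})-\pi(\ell_{\phi_j})\big|\le\sqrt A\,\sd(\ell_{\phi_j})\le\sqrt{A\chi}.
\]
Apply \eqref{eq:sd} to $\tilde\phi_j$ and let $j\to\infty$. We obtain $\sqrt\chi\le2M(2+\sqrt A/k)\le6M\sqrt A$, which ends the proof. \qed

\section{Proofs of Section \ref{sec:examples}}\label{sec:pex}

In each example we estimate $b$ and check $\mathbf H$. The bounds on the factors then follow from Theorems \ref{thm:W} and \ref{thm:TV} with $\sigma=b$.

\begin{proof}[Proof of Proposition \ref{prop:gas}]
We adapt the contraction argument of \cite{MP}. Fix $t<1$ and a function $\phi$ with $|\phi|\le u$, and put $c=\theta c_u$. For an activity function $a:E\to[0,\theta\lambda]$, let $Z(a)$ be the partition function of the gas and $\bar\ell(a)$ the mean of $\ell_\phi$. Set
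\[
a^v=a\,\varphi(v,\cdot),\qquad p_a(v)=\frac{Z(a^v)}{Z(a)}\le1,\qquad I_a(v)=\phi(v)+\bar\ell(a^v)-\bar\ell(a).
\]
The constant $J=\sup_{a,v}\sqrt{p_a(v)}\,|I_a(v)|/u(v)$ is finite, because $E$ has finite measure.

Fix $a$ and $v$, let $q=1-\varphi(v,\cdot)$, and interpolate between $a$ and $a^v$ by $a_s=a(1-sq)$. Differentiating the partition function gives
\[
\frac d{ds}\log Z(a_s)=-\int a\,q\,p_{a_s}\,dw,\qquad\frac d{ds}\bar\ell(a_s)=-\int a\,q\,p_{a_s}I_{a_s}\,dw .
\]
Thus $p_a(v)=e^{-\xi}$, where $\xi=\int_0^1\!\int aq\,p_{a_s}\,dw\,ds\le c$. By the Cauchy-Schwarz inequality,
\[
|\bar\ell(a^v)-\bar\ell(a)|\le J\int_0^1\!\!\int a\,q\sqrt{p_{a_s}}\;u\,dw\,ds\le J\,u(v)\sqrt{c\,\xi}.
\]
Since $\xi e^{-\xi}\le1/e$, it follows that $J\le1+J\sqrt{c/e}$. Hence
\[
|\bar\ell(a^v)-\bar\ell(a)|\le\frac{c\,u(v)}{1-\sqrt{c/e}}\le\frac{2c\,u(v)}{1-c/e}.
\]

The measure $\pi_{t,y}$ is the gas with activity $a=\theta\alpha(\cdot,y)$. For $y+v\in\Omega$ we have $\bar\ell(a^v)-\bar\ell(a)=\theta(K_t(y)\phi)(v)$. Therefore $b_u(t)\le2c_u/(1-\theta c_u/e)$, which integrates to at most $2e\log(1/\delta)$. As $c_1\le c_u$, the same estimate holds for $b$. Finally $\alpha_t(v,y)=\alpha(v,y)e^{-\xi}$ with $0\le\xi\le e$, and $\alpha$ is non-increasing in $y$. So $\mathbf H$ holds with $\omega=\alpha$ and $A=e^e$.
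\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hc}]
Let $d=\Delta-1$. Then $\lambda_c=d^d/(d-1)^{d+1}\le4/(d-1)$, so $\lambda_c\le4$ and $\Delta\lambda_c\le12$. Assume first that $\lambda\le\lambda_c$. The ratio $\alpha_t(v,y)/\alpha(v,y)$ is the probability under $\pi_{t,y}$ that $v$ and its neighbours are empty. It is at least $(1+\lambda)^{-\Delta-1}\ge e^{-16}$. So $\mathbf H$ holds with $\omega=\alpha$ and $A=e^{16}$, and $\eps\le16$.

The measure $\pi_{t,y}$ is a hard-core measure with activity $a=\theta\lambda$ on an induced subgraph. We bound its correlations by Weitz's recursion \cite{W}, with the potential used in \cite{LLY,CLV}. Let $0<t<1$, $\zeta=1-a/\lambda_c$ and $|\phi|\le1$. For an induced subgraph $\Gamma$, let $\bar\ell_\Gamma$ be the mean of $\ell_\phi$ and let $p_\Gamma(v)\le a$ be the probability that $v$ is occupied. Let $I_\Gamma(v)$ be the difference between the means of $\ell_\phi$ given that $v$ is occupied and given that it is empty. Then $\bar\ell_\Gamma-\bar\ell_{\Gamma-v}=p_\Gamma(v)I_\Gamma(v)$.

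Let $w_1,\dots,w_k$ be the neighbours of $v$ in $\Gamma$. Put $\Gamma_i=\Gamma-\{v,w_1,\dots,w_{i-1}\}$, $p=p_\Gamma(v)$ and $p_i=p_{\Gamma_i}(w_i)$. Removing the neighbours one at a time gives
\begin{equation}\label{eq:rec}
\frac p{1-p}=a\prod_i(1-p_i),\qquad I_\Gamma(v)=\phi(v)-\sum_ip_i\,I_{\Gamma_i}(w_i).
\end{equation}
Note that $w_i$ has degree at most $d$ in $\Gamma_i$.

Suppose that $k\le d$, and let $\bar p=d^{-1}\sum_ip_i$ and $Q=(1-\bar p)^d$. By concavity,
\[
p\Big(\sum_i\sqrt{p_i}\Big)^2\le\frac{aQ}{1+aQ}\,d^2\bar p=\Big(1-\frac\zeta{1+aQ}\Big)\frac{\lambda_cQ}{1+\lambda_cQ}\,d^2\bar p\le1-\frac\zeta5 .
\]
For the last step, we used $aQ\le4$ and $\lambda_cQ(d^2\bar p-1)\le1$. The latter holds because $(1-\bar p)^d(d^2\bar p-1)$ is maximal at $\bar p=1/d$, where it equals $1/\lambda_c$. Hence $\sqrt p\,\sum_i\sqrt{p_i}\le1-\zeta/10$.

By \eqref{eq:rec} and induction on the size of $\Gamma$, it follows that $\sqrt{p_\Gamma(v)}\,|I_\Gamma(v)|\le10\sqrt a/\zeta$ at every vertex of degree at most $d$. At an arbitrary vertex, \eqref{eq:rec} then gives $|I_\Gamma(v)-\phi(v)|\le10\Delta a/\zeta$. If $\Gamma$ is the graph carrying $\pi_{t,y}$ and $v\in\Gamma$, then
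\[
\theta(K_t(y)\phi)(v)=\bar\ell_{\Gamma_{k+1}}-\bar\ell_\Gamma=(1-p)\big(I_\Gamma(v)-\phi(v)\big)-p\,\phi(v).
\]
We conclude that
\[
b(t)\le\frac{11\Delta\lambda}{1-\theta\lambda/\lambda_c}.
\]
For $\lambda\le(1-\delta)\lambda_c$ this gives $B(0)\le132\log(1/\delta)$, which proves the first point. For $\lambda=\lambda_c$, we also use $b\le2R\le8n$ and get $B(0)\le132(1+\log n)$, which proves the second.

For the third point we use the theorem of Mossel, Weitz and Wormald \cite{MWW}. It states that for $\lambda$ in some interval $(\lambda_c,\lambda_c+\eta)$, the Glauber dynamics on a random $\Delta$-regular bipartite graph has, with high probability, a mixing time exponential in $n$. Since $\log(1/\min\pi)=O(n)$, the conductance bound of \cite{SJ} then provides $c>0$ and a set $\mathcal B$ such that
\[
0<\pi(\mathcal B)\le\tfrac12,\qquad\E_\pi\sum_v\alpha(v,X)\,|\p_v\1_{\mathcal B}(X)|\le e^{-cn}\pi(\mathcal B).
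\]
The function $f=\1_{\mathcal B}$ lies in $\Lip(1)$ and takes its values in $[0,1]$. For any solution $g$ of \eqref{eq:stein}, formula \eqref{eq:ibp} with $F=f$ gives
\[
\tfrac12\pi(\mathcal B)\le\Var_\pi f\le e^{-cn}\pi(\mathcal B)\max_{\alpha(v,x)>0}|g(v,x)| .
\]
Hence $\M_1(\pi)\ge e^{cn}/2$ and $\M_2(\pi)\ge\sqrt\lambda\,e^{cn}/2$. It remains to decrease $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ising}]
For $v\notin x$, the rate $\alpha(v,x)=\exp(2H_v+2\sum_wJ_{vw}s_w)$ lies in $[e^{-2\kappa},e^{2\kappa}]$, and it vanishes for $v\in x$. Adding $v$ changes the rate at $v$ by at most $e^{2\kappa}$, and the rate at $w\ne v$ by at most $4J_{vw}e^{2\kappa}$. This bounds $\eps$. Under $\pi_{t,y}$, a site outside $y$ is empty with probability at least $1/(1+e^{2\kappa})$. So $\mathbf H$ holds with $\omega(v,y)=e^{2\kappa}\1_{v\notin y}$ and $A=2e^{6\kappa}$.

The measure $\pi_{t,y}$ is an Ising measure with the same couplings, in which the field is $+\infty$ on $y$ and is shifted by $\frac12\log\theta$ elsewhere. The inequality of Ding, Song and Sun \cite[Theorem 1.1]{DSS} states that, in any external field,
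\[
\langle s_w\mid s_v=1\rangle-\langle s_w\mid s_v=-1\rangle\le2\langle s_vs_w\rangle_0 .
\]
The left side is non-negative by the FKG inequality. Hence $|\rho^v(w)-\rho(w)|\le\langle s_vs_w\rangle_0$ for $w\ne v$, and this is trivially true for $w=v$. Summing over $w$ gives $\chi_1^*\le\mathcal X$. Theorem \ref{thm:criterion} then bounds $B(0)$ in terms of $\kappa$ and $\mathcal X$.
\end{proof}

\end{document}
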